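\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathscr D}
\newcounter{numero}
\newcommand{\sect}[1]{\par\vskip 6mm\noindent{\large\bf #1}\par\nopagebreak}
\newcommand{\subsect}[1]{\par\vskip 3mm\noindent{\bf #1}\par\nopagebreak}
\newenvironment{stat}[1]{\par\noindent\refstepcounter{numero}{\bf #1 \thenumero.---}\ \itshape}{\par}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par}

\begin{document}

\begin{center}
{\LARGE On the Hilbert property\\[2mm] for regular Galois extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

{\small A field $K$ is RG-Hilbertian if every finite Galois extension of $K(T)$ that is regular over $K$ has a specialization with the same Galois group. This is the part of Hilbert's irreducibility theorem that is used in the Inverse Galois Problem. We settle the question of whether it passes to finite separable extensions, as Hilbertianity does. It does not: for any set $\DD$ of positive integers, there is an algebraic extension $K$ of $\Q$ whose RG-Hilbertian finite extensions are exactly those with degree in $\DD$. We also determine the finite groups for which the specialization property always passes from an RG-Hilbertian field to its finite separable extensions. They are the nilpotent groups.}

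\sect{1.--- Introduction.}

The geometric way to realize a finite group $G$ as a Galois group over a field $K$ has two steps. One constructs a Galois extension of $K(T)$ with group $G$ that is regular over $K$, and one specializes $T$ without losing the group. See \cite{Ser92} and \cite{Deb26} for this method, and \cite{M23} for its recent success with the Mathieu group ${\rm M}_{23}$. The second step is available when $K$ is Hilbertian, but it needs less. Following Fried and V\"olklein \cite{FV92}, one calls $K$ {\it RG-Hilbertian} if every finite Galois extension of $K(T)$ that is regular over $K$ has a specialization, at a point of $\PP^1(K)$, with the same Galois group.

This property is strictly weaker than Hilbertianity. It is shown in \cite{FV92} that a PAC field of characteristic zero is RG-Hilbertian if and only if every finite group is a Galois group over it, and that such a field need not be Hilbertian. D\`ebes and Haran \cite{DH99} gave further examples by adjoining real radicals. On the other hand, Bary-Soroker \cite{BS08} proved that irreducible specialization for all absolutely irreducible separable polynomials, Galois or not, does imply Hilbertianity.

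A basic feature of Hilbertian fields is that their finite separable extensions are Hilbertian. Whether RG-Hilbertian fields share this feature is left open by Deschamps and Legrand \cite[\S5.1]{DL21}, who refer to \cite[\S5]{DH99}. They meet the question when carrying their results on the Weak Inverse Galois Problem over to RG-Hilbertian base fields. For PAC fields of characteristic zero, the criterion above gives a positive answer. Our first result shows that in general the answer is negative, and that the property can be prescribed freely in each degree.

\begin{stat}{Theorem}\label{main}
Let $\DD$ be any set of positive integers and let $p$ be a prime number. There is an ample field $K$, algebraic over $\Q$ and contained in $\Q_p$, such that a finite extension $L$ of $K$ is RG-Hilbertian if and only if $[L:K]\in\DD$.
\end{stat}

Recall that $K$ is {\it ample} if every smooth $K$-curve with a $K$-point has infinitely many. The field $K$ has extensions of every degree, since $X^n-p$ is irreducible over $\Q_p$. The choice $\DD=\{1\}$ gives:

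\begin{stat}{Corollary}\label{cor}
There is an RG-Hilbertian algebraic extension $K$ of $\Q$ no proper finite extension of which is RG-Hilbertian, although the Inverse Galois Problem and its regular version have a positive answer over every finite extension of $K$.
\end{stat}

It is then natural to ask how much of the specialization property does survive in a finite extension. We answer this group by group.

\begin{stat}{Theorem}\label{nilp}
For a finite group $G$, the following assertions are equivalent:

{\rm i)} $G$ is nilpotent,

{\rm ii)} for every RG-Hilbertian field $K$ and every finite separable extension $L/K$, every Galois extension of $L(T)$ with group $G$ that is regular over $L$ has a specialization with group $G$.

\noindent If $G$ is not nilpotent, {\rm ii)} already fails for a quadratic extension $L/K$ with $K$ algebraic over $\Q$.
\end{stat}

These results concern the specialization step only. They realize no new group over $\Q$, and they do not settle the conjecture of \cite[\S4.2]{DL21} on Galois groups over the closures of a Hilbertian field.

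Our fields are unions of towers of number fields. Along the tower, we shrink one by one the specializations of a fixed cover over $L$, by adjoining a point of a Weil restriction to the base field. The difficulty is that such a step could also shrink a specialization that has to be kept. We prevent this by using covers whose specializations all have the same $p$-adic behaviour, chosen so that the conjugates of every specialization are forced to be independent. Towers built from Weil restrictions were used by Srinivasan \cite{Sri19} to construct a non-ample field with an ample finite extension; see also \cite{Sol26} for a recent tower construction of a minimal PAC field. Our commutator arguments in wreath products are of the kind used in Haran's diamond theorem \cite{Har99}.

Section 2 contains the positive half of Theorem \ref{nilp}. Section 3 describes the elementary step of the towers. We finish the proof of Theorem \ref{nilp} in section 4 and prove Theorem \ref{main} in section 5.

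\sect{2.--- Specializations over an RG-Hilbertian field.}

\subsect{2.1.--- Terminology.}

We write $\Gamma_k$ for the absolute Galois group of a field $k$. For a finite group $G$, a {\it $G$-cover over $k$} is a Galois extension of $k(T)$, regular over $k$, together with an identification of its Galois group with $G$. Over $\overline k$, its inertia groups generate $G$, because $\PP^1_{\overline k}$ is simply connected.

If $a\in\PP^1(k)$ is not a branch point, the fibre above $a$ gives a homomorphism $\rho_a:\Gamma_k\to G$, defined up to conjugation. We call it the {\it specialization} at $a$. Extending the base field restricts $\rho_a$. We say that $a$ is {\it full over $k$} if it is not a branch point and $\rho_a$ is surjective. Thus $k$ is RG-Hilbertian if and only if every $G$-cover over $k$, for every $G$, has a full point. Such a field is infinite, since $(\Z/2\Z)^2$-covers exist over every field.

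\begin{stat}{Lemma}\label{many}
Let $K$ be RG-Hilbertian and let $\Lambda/K$ be a finite separable extension. For every $G$-cover over $K$, there are infinitely many unbranched points $a\in\PP^1(K)$ with $\rho_a(\Gamma_\Lambda)=G$.
\end{stat}

\begin{pf}
We may assume that $G\neq1$ and, after a change of coordinate, that $\infty$ is not a branch point. Let $m\geq2$. Choose $c_1,\dots,c_m\in K$ such that the pullbacks of the cover by the maps $T\mapsto T+c_j$ have pairwise disjoint branch loci. Their compositum is a $G^m$-cover, since the inertia groups above the $j$-th branch locus generate the $j$-th factor. Let $a$ be a full point of it. We have $a\neq\infty$, because the $m$ pullbacks have the same specialization at $\infty$. Hence
$$(\rho_{a+c_1},\dots,\rho_{a+c_m}):\Gamma_K\longrightarrow G^m$$
is surjective. The image of $\Gamma_\Lambda$ has index at most $[\Lambda:K]$, so at most $\log_2[\Lambda:K]$ of its $m$ projections are proper subgroups of $G$. As $m$ is arbitrary, the lemma follows.
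\end{pf}

\noindent{\bf Remark:} By induction, Lemma \ref{many} gives an infinite sequence of linearly disjoint specializations with group $G$. This is the only use of Hilbertianity in the proof of the main theorem of \cite[\S5.1]{DL21}. That theorem therefore holds in full over RG-Hilbertian fields, in spite of Theorem \ref{main}.

\subsect{2.2.--- Nilpotent groups.}

We prove the implication i) $\Rightarrow$ ii) of Theorem \ref{nilp}.

\begin{stat}{Proposition}\label{positive}
Let $K$ be RG-Hilbertian, let $L/K$ be finite separable, and let $G$ be nilpotent. Every $G$-cover over $L$ has a full point.
\end{stat}

\begin{pf}
We may assume that $\infty$ is not a branch point. For each $K$-embedding $\sigma:L\to\overline K$, let $B_\sigma\subset\overline K$ be the branch locus of the conjugate cover. Let $\theta$ be a primitive element of $L/K$. For all but finitely many $c\in K$, the sets $B_\sigma-c\,\sigma(\theta)$ are pairwise disjoint. After a translation, we may therefore assume that the $B_\sigma$ are pairwise disjoint. Let $U\subset\PP^1_K$ be the complement of their union.

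The Frattini quotient $A=G/\Phi(G)$ is abelian, and the cover gives a class $\chi\in H^1(U_L,A)$. Let $\psi\in H^1(U,A)$ be its trace along the finite \'etale map $U_L\to U$. Over $\overline K$, the class $\psi$ is the sum of the conjugates $\chi^\sigma$. On the inertia groups above $B_\sigma$ it agrees with $\chi^\sigma$, since the other terms are unramified there. So $\psi$ is geometrically surjective, and it defines an $A$-cover over $K$.

By Lemma \ref{many}, there is $a\in U(K)$ such that $\psi_a:\Gamma_K\to A$ is surjective. The trace commutes with base change, so $\psi_a={\rm cor}_{L/K}(\chi_a)$. If $\chi_a$ took its values in a proper subgroup of $A$, so would its corestriction. Hence $\rho_a(\Gamma_L)$ maps onto $G/\Phi(G)$, and $\rho_a(\Gamma_L)=G$.
\end{pf}

\sect{3.--- Conjugate specializations over number fields.}

All number fields are taken inside $\overline\Q$. In this section $L/F$ is an extension of number fields of degree $n\geq1$, with Galois closure $\widetilde L$.

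\subsect{3.1.--- The induced homomorphism.}

Choose representatives $\gamma_1=1,\gamma_2,\dots,\gamma_n$ of $\Gamma_F/\Gamma_L$ and put $L_i=\gamma_i(L)$. A homomorphism $\rho:\Gamma_L\to G$ has conjugates
$$\rho_i:\Gamma_{L_i}\longrightarrow G,\qquad\rho_i(\gamma)=\rho(\gamma_i^{-1}\gamma\gamma_i).$$
If $\rho$ is the specialization of a cover at $a$, then $\rho_i$ is the specialization of the conjugate cover at $\gamma_i(a)$.

There is also the usual induced homomorphism $\widetilde\rho:\Gamma_F\to G\wr S_n=G^n\rtimes S_n$. Its restriction to $\Gamma_{\widetilde L}$ is $(\rho_1,\dots,\rho_n)$. If $X$ is a $G$-set, then $\Gamma_F$ acts through $\widetilde\rho$ on $\{1,\dots,n\}\times X$, by
$$\gamma\cdot(i,x)=(j,\rho(\delta)x)\qquad\hbox{when }\gamma\gamma_i=\gamma_j\delta\hbox{ with }\delta\in\Gamma_L.$$
It therefore acts on $X^n$, seen as the set of sections of the projection to $\{1,\dots,n\}$.

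With the same notation, $\rho_j(\gamma\tau\gamma^{-1})=\rho(\delta)\rho_i(\tau)\rho(\delta)^{-1}$ for $\tau\in\Gamma_{\widetilde L}$. Consequently, if $\Theta/F$ is a finite Galois extension containing $L$ and $R$ is a normal subgroup of $G$, then
\begin{equation}\label{conj}
\hbox{the groups }\Gamma_\Theta\cap\rho_i^{-1}(R)\ \ (1\leq i\leq n)\hbox{ form one conjugacy class of subgroups of }\Gamma_F.
\end{equation}

\begin{stat}{Lemma}\label{indep}
Let $\Theta/F$ be a finite Galois extension containing $L$. Every $G$-cover over $L$ has an unbranched point $a\in L$ whose specialization $\rho$ satisfies $\widetilde\rho(\Gamma_\Theta)=G^n$.
\end{stat}

\begin{pf}
This is standard. Let $e_1,\dots,e_n$ be a basis of $L/F$ and let $U_1,\dots,U_n$ be indeterminates. The linear forms $T_i=\sum_j\gamma_i(e_j)U_j$ are independent. Writing the $i$-th conjugate cover in the variable $T_i$ and taking the compositum, we get a Galois extension of $\Theta(U_1,\dots,U_n)$ with group $G^n$. Every Hilbert subset of $\Theta^n$ contains a point of $F^n$ \cite[Corollary 12.2.3]{FJ08}. So there is $(u_j)\in F^n$, off the branch locus, at which this group is preserved. Take $a=\sum_je_ju_j$.
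\end{pf}

\subsect{3.2.--- Frozen covers.}

Fix a prime $p$ and an embedding $\overline\Q\subset\overline{\Q_p}$. Let $D\subset\Gamma_\Q$ be the corresponding decomposition group. A number field $F$ is contained in $\Q_p$ if and only if $D\subset\Gamma_F$. We assume this for the rest of the section.

We say that a $G$-cover over $L$ is {\it frozen over $F$} if, for each $i$, the conjugate cover over $L_i$ has no branch point in $\PP^1(L_i\Q_p)$ and has the same specialization
$$\lambda_i:D\cap\Gamma_{L_i}\longrightarrow G$$
at all points of $\PP^1(L_i\Q_p)$, up to conjugation in $G$. We call the $\lambda_i$ its {\it local types}. If $\rho$ is the specialization at any point of $\PP^1(L)$, the restriction of $\rho_i$ to $D\cap\Gamma_{L_i}$ is then conjugate to $\lambda_i$.

Let $F'\subset\Q_p$ be a finite extension of $F$, linearly disjoint from $\widetilde L$ over $F$. The $\gamma_i$ can then be chosen in $\Gamma_{F'}$, and the fields $L_i\Q_p$ do not change when $L/F$ is replaced by $LF'/F'$. So the base change to $LF'$ of a frozen cover is frozen over $F'$, with the same local types.

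\begin{stat}{Lemma}\label{freeze}
Let $\rho$ be the specialization of a $G$-cover over $L$ at an unbranched point $b\in L$. There is a $G$-cover over $L$, frozen over $F$, whose local types are the restrictions of the $\rho_i$ to the groups $D\cap\Gamma_{L_i}$.
\end{stat}

\begin{pf}
By weak approximation, choose $c\in L$ such that $\gamma_i(c)$ is a non-square in $L_i\Q_p$ for every $i$. The function $1/(T^2-\gamma_i(c))$ is then bounded on the compact set $\PP^1(L_i\Q_p)$. Put
$$\varphi(T)=b+\frac{p^e}{T^2-c}.$$
For $e$ large, the $i$-th conjugate of $\varphi$ maps $\PP^1(L_i\Q_p)$ into an arbitrarily small neighbourhood of $\gamma_i(b)$. On a small enough neighbourhood the specialization is constant, by Krasner's lemma. The map $\varphi$ has degree $2$ and is ramified above $b$, where the cover is unramified. Hence the pullback of the cover by $\varphi$ is geometrically connected. It is the required $G$-cover.
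\end{pf}

\subsect{3.3.--- Shrinking a specialization.}

\begin{stat}{Lemma}\label{shrink}
Consider a $G$-cover over $L$ that is frozen over $F$. Let $X$ be a transitive $G$-set with $|X|\geq2$ on which the image of each local type has a fixed point. Let $a\in\PP^1(L)$ and $\rho=\rho_a$. There is a number field $F'$, with $F\subset F'\subset\Q_p$, such that:

{\rm 1)} $a$ is not full over $LF'$,

{\rm 2)} $[EF':\Theta F']=[E:\Theta]$ whenever $F\subset\Theta\subset E$ are number fields such that $\Gamma_E$ is transitive on $X^n$ or $\Gamma_\Theta$ acts trivially on $X^n$.
\end{stat}

\begin{pf}
In each $D$-orbit of $\{1,\dots,n\}$ choose an index $i$, and choose $x_i\in X$ fixed by $\rho_i(D\cap\Gamma_{L_i})$. The union of the $D$-orbits of the pairs $(i,x_i)$ is a section $\omega\in X^n$ fixed by $D$. Let $F'$ be the fixed field of the stabilizer of $\omega$ in $\Gamma_F$. Then $F'\subset\Q_p$. The group $\rho(\Gamma_{LF'})$ fixes the first coordinate of $\omega$, which gives 1).

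Under either hypothesis of 2), the groups $\Gamma_E$ and $\Gamma_\Theta$ have the same orbit through $\omega$. So $\Gamma_\Theta=\Gamma_E\cdot(\Gamma_\Theta\cap\Gamma_{F'})$, which is the stated equality of degrees.
\end{pf}

\sect{4.--- Non-nilpotent groups.}

We complete the proof of Theorem \ref{nilp}. Let $G$ be a finite group that is not nilpotent.

\subsect{4.1.--- Choice of a cover.}

Let $P$ be a non-nilpotent quotient of $G$ of least order. It has a unique minimal normal subgroup $N$, since otherwise it would embed in a product of two nilpotent quotients. Its Frattini subgroup is trivial, since a finite group with nilpotent Frattini quotient is nilpotent. So there is a maximal subgroup $M$ of $P$ that does not contain $N$. Then $P=MN$, and $N$ is transitive on $X=P/M$.

The group $M\cap C_P(N)$ is normalized by $M$ and by $N$, and it does not contain $N$. It is therefore trivial. Also $M\neq1$, because $P$ is not of prime order. Fix $g\in G$ whose image $\overline g$ in $P$ is a non-trivial element of $M$. Then $g$ has a fixed point on $X$, and $\overline g$ does not centralize $N$.

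By Riemann's existence theorem, there is a $G$-cover over some number field $F_0$. At every finite place of $F_0$ of sufficiently large norm, each unramified homomorphism from the local Galois group to $G$ is a specialization of this cover at a local point. This is a classical consequence of the Weil bounds and Hensel's lemma; see \cite{DG12}. Choose a large prime $p$ that splits completely in $F_0$, so that $F_0\subset\Q_p$. There are then $b_1,b_2\in\Q_p$ at which the specialization is, respectively, trivial and of image $\langle g\rangle$.

Choose $d\in F_0$ that is a square in $\Q_p$ but not in $F_0$, and put $L_0=F_0(\sqrt d)$. Take $b\in L_0$ whose two conjugates are close to $b_1$ and $b_2$. Lemma \ref{freeze} gives a $G$-cover over $L_0$, frozen over $F_0$, whose local types satisfy
$$\lambda_1(D)=1,\qquad\lambda_2(D)=\langle g\rangle.$$
We keep this cover for the rest of the section.

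\begin{stat}{Lemma}\label{quadratic}
Let $F$ be a number field with $F_0\subset F\subset\Q_p$ and $\sqrt d\notin F$, and put $L=F(\sqrt d)$. Let $a\in\PP^1(L)$ be full over $L$, and let $\Gamma_F$ act on $X^2$ through $\widetilde{\rho_a}$. If $E/F$ is a finite Galois extension not containing $L$, then $\Gamma_{EL}$ is transitive on $X^2$.
\end{stat}

\begin{pf}
Let $W$ and $V$ be the images of $\Gamma_F$ and $\Gamma_{EL}$ in $P\wr S_2$. The group $V$ is normal in $W$. Since $a$ is full, $W\cap P^2$ maps onto each factor $P$. Hence
$$Q_W=\{q\in P\mid(1,q)\in W\}\quad\hbox{and}\quad Q_V=\{q\in P\mid(1,q)\in V\}$$
are normal subgroups of $P$. The image of $D$ shows that $Q_W$ contains $\overline g$. It therefore contains $N$.

Choose $u\in\Gamma_E\setminus\Gamma_L$. Its image in $W$ exchanges the two factors. Choose also $\delta\in\Gamma_L$ with image $(1,\overline g)$. The commutator $\delta u\delta^{-1}u^{-1}$ lies in $\Gamma_E\cap\Gamma_L$, and its image has the form $(x,\overline g)$. Taking the commutator of this element of $V$ with $(1,\nu)$, we find that $[\overline g,\nu]\in Q_V$ for all $\nu\in N$. So $Q_V\neq1$, and $Q_V\supset N$. Conjugating by the image of $u$ gives $V\supset N\times N$, which is transitive on $X^2$.
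\end{pf}

\subsect{4.2.--- Proof of Theorem \ref{nilp}.}

Let $(a_s)_{s\geq0}$ be a sequence in which each point of $\PP^1(\overline\Q)$ occurs infinitely often. We construct number fields $F_0\subset F_1\subset\cdots$ in $\Q_p$, none of which contains $\sqrt d$. If $a_s$ lies in $\PP^1(F_s(\sqrt d))$ and is full over that field, let $F_{s+1}$ be the field given by Lemma \ref{shrink}. Otherwise put $F_{s+1}=F_s$. By Lemmas \ref{shrink} and \ref{quadratic}, for every finite Galois extension $E/F_s$,
\begin{equation}\label{survive}
\sqrt d\notin E\ \Longrightarrow\ E(\sqrt d)\hbox{ and }F_{s+1}\hbox{ are linearly disjoint over }F_s.
\end{equation}
In particular, $\sqrt d\notin E$ implies $\sqrt d\notin EF_{s+1}$. The case $E=F_s$ allows the construction to continue.

Put $K=\bigcup_sF_s$ and $L=K(\sqrt d)$. By construction, our $G$-cover has no full point over $L$. It remains to see that $K$ is RG-Hilbertian. Any $H$-cover over $K$, with $H$ a finite group, comes from an $H$-cover over some $F_s$. By Hilbert's theorem, the latter has a full point whose specialization cuts out a Galois extension $E/F_s$ with $\sqrt d\notin E$. Applying \eqref{survive} repeatedly, we see that $E$ is linearly disjoint from $K$ over $F_s$. So this point is full over $K$. Together with Proposition \ref{positive}, this proves Theorem \ref{nilp}.\hfill$\Box$

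\sect{5.--- Prescribing the RG-Hilbertian finite extensions.}

We now fix $\DD$ and $p$ as in Theorem \ref{main}. All finite extensions have to be treated at once. In the degrees outside $\DD$ we shrink the specializations of certain covers, called traps. In the degrees in $\DD$ we preserve certain specializations, called guards.

\subsect{5.1.--- Traps.}

Let $F\subset\Q_p$ be a number field and let $L/F$ have degree $n$. A {\it trap of size $m$} for $L/F$ is an $S_m$-cover over $L$, frozen over $F$, such that:

\noindent$\bullet$ $m\geq5$ and $m!>[\widetilde L:F]$,

\noindent$\bullet$ the image of each local type $\lambda_i$ fixes a point of $X=\{1,\dots,m\}$,

\noindent$\bullet$ the restrictions of $\lambda_1,\dots,\lambda_n$ to $D\cap\Gamma_{\widetilde L}$ have pairwise distinct kernels.

If $F'\subset\Q_p$ is a finite extension of $F$ linearly disjoint from $\widetilde L$, a trap for $L/F$ gives by base change a trap for $LF'/F'$.

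\begin{stat}{Lemma}\label{traps}
There are traps for $L/F$ of arbitrarily large size.
\end{stat}

\begin{pf}
Let $\theta$ be an algebraic integer generating $L/F$. Put $x=p(1+p^2\theta)$ and $x_i=\gamma_i(x)$, and let $k=\widetilde L\Q_p$. The valuation and the $p$-adic logarithm, normalized by $v(p)=1$ and $\log p=0$, identify
$$H^1(k,\Q_p(1))=\Q_p\otimes_{\Z_p}\varprojlim k^\times/(k^\times)^{p^r}$$
with $\Q_p\oplus k$. The class of $x_i$ corresponds to $(1,\log(1+p^2\gamma_i(\theta)))$. These $n$ vectors are distinct and have first coordinate $1$, so no two are proportional.

We claim that, for $r$ large, the splitting fields over $k$ of the polynomials $Y^{p^r}-x_i$ are pairwise distinct. Otherwise, for some $i\neq j$, the $p$-power roots of $x_i$ and those of $x_j$ generate the same extension of $k_\infty=k(\mu_{p^\infty})$. The two Kummer homomorphisms $\Gamma_{k_\infty}\to\Z_p(1)$ then have the same kernel, so they are linearly dependent over $\Q_p$. But restriction from $H^1(k,\Q_p(1))$ to $H^1(k_\infty,\Q_p(1))$ is injective, since $H^1({\rm Gal}(k_\infty/k),\Q_p(1))=0$. This contradiction proves the claim.

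Fix such an $r\geq1$, as large as we wish, and put $m=p^r+1$. Recall that a polynomial is {\it Morse} if its critical points are simple and its critical values are distinct. This is a non-empty Zariski open condition on monic polynomials of degree $m$. We can therefore choose a monic Morse polynomial $f\in L[Y]$ of degree $m$ that is very close to $Y(Y^{p^r}-x)$ at all places above $p$. By Krasner's lemma, the two polynomials define the same \'etale algebra at each of these places.

The splitting field of $f(Y)-T$ is an $S_m$-cover over $L$ \cite[\S4.4]{Ser92}, and it is unbranched at $0$. Apply Lemma \ref{freeze} with $b=0$. The local type $\lambda_i$ of the resulting cover is the Galois action on the roots of $Y(Y^{p^r}-x_i)$. So this cover is a trap.
\end{pf}

\begin{stat}{Lemma}\label{monolith}
Let $\rho$ be the specialization of a trap at a point that is full over $L$. Then $\widetilde\rho(\Gamma_F)$ contains $A_m^n$, and so does each of its non-trivial normal subgroups.
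\end{stat}

\begin{pf}
The group $\rho(\Gamma_{\widetilde L})$ is normal in $S_m$ and has index less than $m!$, so it contains $A_m$. It is equal to $\rho_i(\Gamma_{\widetilde L})$ for every $i$. Hence the kernels $H_i$ of the $\rho_i$ on $\Gamma_{\widetilde L}$ all have the same index. They are pairwise distinct, since their intersections with $D$ are. For $j\neq i$, the group $\rho_i(H_j)$ is thus a non-trivial normal subgroup of $\rho_i(\Gamma_{\widetilde L})$, and it contains $A_m$. As $A_m$ is perfect, taking iterated commutators gives
$$\rho_i\Big(\bigcap_{j\neq i}H_j\Big)\supset A_m$$
(for $n=1$ the intersection is $\Gamma_{\widetilde L}$). So $\widetilde\rho(\Gamma_F)\supset A_m^n$. Since $\Gamma_F$ permutes the $n$ factors transitively, $A_m^n$ is a minimal normal subgroup of $\widetilde\rho(\Gamma_F)$. A normal subgroup that does not contain it must centralize it, and its centralizer in $S_m\wr S_n$ is trivial.
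\end{pf}

\subsect{5.2.--- Guards.}

Let $L/F$ be an extension of number fields of degree $n$. A {\it guard} for $L/F$ is a pair $(\rho,\Theta)$, where $\rho:\Gamma_L\to G$ is a homomorphism to a finite group and $\Theta/F$ is a finite Galois extension containing $L$, such that $\widetilde\rho(\Gamma_\Theta)=G^n$. In particular $\rho$ is surjective. The {\it field of the guard} is the fixed field $E$ of $\Gamma_\Theta\cap\ker\widetilde\rho$. It is Galois over $F$, and ${\rm Gal}(E/\Theta)=G^n$.

Let $F'/F$ be finite and linearly disjoint from $\widetilde L$. The pair $(\rho|_{\Gamma_{LF'}},\Theta F')$ is a guard for $LF'/F'$ if and only if $[EF':\Theta F']=[E:\Theta]$. Its field is then $EF'$.

The next lemma is the reason why different degrees do not interfere.

\begin{stat}{Lemma}\label{degrees}
Let $F\subset\Q_p$ be a number field. Let $(\rho,\Theta)$ be a guard for $L/F$, with field $E$. Let $\sigma$ be the specialization at a full point of a trap for an extension $L'/F$. Assume that $L'\subset\Theta$ and $[L':F]\neq[L:F]$. Then $\widetilde\sigma(\Gamma_E)\neq1$ or $\widetilde\sigma(\Gamma_\Theta)=1$.
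\end{stat}

\begin{pf}
Put $n=[L:F]$ and $n'=[L':F]$, and let $m$ be the size of the trap. Suppose that $\widetilde\sigma(\Gamma_E)=1$ and $\widetilde\sigma(\Gamma_\Theta)\neq1$. We count in two ways the conjugates in $\Gamma_F$ of the group
$$H=\Gamma_\Theta\cap\ker\sigma.$$

By Lemma \ref{monolith}, $\widetilde\sigma(\Gamma_\Theta)$ contains $A_m^{n'}$. So the groups $\Gamma_\Theta\cap\ker\sigma_i$ are pairwise distinct. By \eqref{conj}, $H$ has exactly $n'$ conjugates.

On the other hand, the restriction of $\sigma$ to $\Gamma_\Theta$ factors through $\Gamma_\Theta/\Gamma_E=G^n$, and its image is $A_m$ or $S_m$. The $n$ factors of $G^n$ map to pairwise commuting normal subgroups that generate this image. Exactly one of them, say the $j$-th, has non-trivial image. Hence $H=\Gamma_\Theta\cap\rho_j^{-1}(R)$ for a proper normal subgroup $R$ of $G$. Since $\Gamma_\Theta$ maps onto $G^n$, the groups $\Gamma_\Theta\cap\rho_i^{-1}(R)$ are pairwise distinct. By \eqref{conj}, $H$ has exactly $n$ conjugates. Thus $n=n'$, a contradiction.
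\end{pf}

\subsect{5.3.--- Proof of Theorem \ref{main}.}

To make $K$ ample, we use the following form of a theorem of Moret-Bailly \cite{MB89}; see \cite[Proposition 2.1]{HST10}.

\noindent({\sc mb}) {\it Let $F$ be a number field, $v$ a place of $F$, and $\Lambda/F$ a finite Galois extension. Let $C$ be a smooth geometrically connected $F$-variety with $C(F_v)\neq\emptyset$. There is a finite Galois extension $F'/F$, linearly disjoint from $\Lambda$, in which $v$ splits completely and such that $C(F')\neq\emptyset$.}

We construct a tower $\Q=F_0\subset F_1\subset\cdots$ of number fields contained in $\Q_p$. At stage $s$, which leads from $F_s$ to $F_{s+1}$, we may create one guard or one trap for a finite extension $L/F_s$. We say that it is {\it alive} at a stage $t\geq s$ if $F_t$ is linearly disjoint over $F_s$ from the Galois closure of $L/F_s$. An object alive at stage $t$ is alive at all stages between $s$ and $t$. A trap that is alive remains a trap after base change to $F_t$. We shall maintain the same property for guards:

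\noindent$(*)$ {\it every guard that is alive at stage $t$ is still a guard after base change to $F_t$.}

There are four kinds of tasks, and countably many tasks of each kind up to isomorphism. Arrange them in a sequence in which each occurs infinitely often. At stage $s$ we treat the $s$-th task. We write $F=F_s$, and we put $F_{s+1}=F$ unless stated otherwise.

\noindent a) {\it The task is a $G$-cover over a number field $k$.} Put $L=kF$. If $[L:F]\in\DD$, choose a finite Galois extension $\Theta/F$ that contains $L$ and the fields over which the earlier traps were defined. Lemma \ref{indep} gives $a\in L$ such that $(\rho_a,\Theta)$ is a guard for $L/F$. We create this guard.

\noindent b) {\it The task is a number field $k$.} Put $L=kF$. If $[L:F]\notin\DD$, we use Lemma \ref{traps} to create a trap for $L/F$. We choose its size $m$ so that $m!>[E:\Q]$ for the field $E$ of each earlier guard, taken at the time of its creation.

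\noindent c) {\it The task is a pair $(j,a)$ with $j\geq0$ and $a\in\PP^1(\overline\Q)$.} Suppose that a trap was created at stage $j<s$ and is still alive, so that it is now a trap for an extension $L'/F$. Suppose also that $a$ lies in $\PP^1(L')$ and is full over $L'$. We then let $F_{s+1}$ be the field given by Lemma \ref{shrink}, with $X=\{1,\dots,m\}$.

\noindent d) {\it The task is a smooth geometrically connected curve $C$, not necessarily projective, over a number field $k$.} Suppose that $k\subset F$ and $C(\Q_p)\neq\emptyset$. Apply ({\sc mb}) to the place given by $F\subset\Q_p$, with $\Lambda$ containing the fields of all earlier guards. Let $F_{s+1}$ be the resulting field. It is contained in $\Q_p$.

We check that $(*)$ is preserved. This is clear for a) and b), and it follows from linear disjointness for d). Consider a step c), with trap specialization $\sigma=\rho_a$ and $n'=[L':F]$. Consider a guard that is alive at stage $s+1$. By $(*)$ at stage $s$, it gives a guard $(\rho,\Theta)$ for an extension $L/F$ of degree in $\DD$, with field $E$. We claim that
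$$\widetilde\sigma(\Gamma_E)\neq1\quad\hbox{or}\quad\widetilde\sigma(\Gamma_\Theta)=1.$$
If the trap was created after the guard, then $[E:F]<m!\leq|\widetilde\sigma(\Gamma_F)|$, so the first alternative holds. If the trap was created before the guard, then $L'\subset\Theta$ by the choice made in a). Since $n'\notin\DD$, the claim follows from Lemma \ref{degrees}.

In the first alternative, $\widetilde\sigma(\Gamma_E)$ contains $A_m^{n'}$ by Lemma \ref{monolith}, so $\Gamma_E$ is transitive on $X^{n'}$. In both alternatives, Lemma \ref{shrink} gives $[EF_{s+1}:\Theta F_{s+1}]=[E:\Theta]$. This proves $(*)$ at stage $s+1$.

Put $K=\bigcup_sF_s$. We first show that $K$ is ample. Let $C$ be a smooth $K$-curve with a $K$-point. Replacing $C$ by the component of that point, we may assume that it is geometrically connected. The set $C(\Q_p)$ is infinite. So, for every finite subset $Z$ of $C(K)$, the curve $C\setminus Z$ has a $\Q_p$-point. It has a model over some $F_s$, and by d) it has a $K$-point. Hence $C(K)$ is infinite.

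Now let $L/K$ be a finite extension, and let $k=\Q(\alpha)$ be any number field with $L=kK$. For $s$ large, the minimal polynomial of $\alpha$ over $K$ has its coefficients in $F_s$, and it has the same Galois group over $F_s$ as over $K$. For such $s$ we have $[kF_s:F_s]=[L:K]$, and a guard or trap created for $kF_s/F_s$ stays alive for ever.

Suppose that $[L:K]\in\DD$. Any $G$-cover over $L$ comes from a $G$-cover over a number field $k$ with $L=kK$. The corresponding task a) occurs at a large stage $s$, and creates a guard $(\rho_a,\Theta)$ that stays alive. By $(*)$, we have $\rho_a(\Gamma_{kF_t})=G$ for all $t\geq s$. The decreasing intersection of these compact groups is $\Gamma_L$, so $\rho_a(\Gamma_L)=G$. Thus $L$ is RG-Hilbertian.

Suppose that $[L:K]\notin\DD$. The task b) for $k$ occurs at a large stage $j$, and creates a trap that stays alive. Every $a\in\PP^1(L)$ lies in $\PP^1(kF_s)$ for all large $s$, and the task $(j,a)$ occurs at such a stage $s>j$. After that stage, $a$ is not full over $kF_{s+1}$, and so it is not full over $L$. The trap therefore gives an $S_m$-cover over $L$ with no full point. Thus $L$ is not RG-Hilbertian.\hfill$\Box$

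\noindent{\bf Proof of Corollary \ref{cor}:} Take $\DD=\{1\}$. Since $K$ is ample, there is a $G$-cover over $K$ for every finite group $G$ \cite{Pop96}. It remains a $G$-cover over each finite extension $L$ of $K$. Since $K$ is RG-Hilbertian, Lemma \ref{many} with $\Lambda=L$ shows that $G$ is a Galois group over $L$.\hfill$\Box$

\begin{thebibliography}{HJL+26}

\bibitem[BS08]{BS08} L. Bary-Soroker, {\it On the characterization of Hilbertian fields}, Int. Math. Res. Not. IMRN (2008).

\bibitem[D\`eb26]{Deb26} P. D\`ebes, {\it Hurwitz spaces and Inverse Galois Theory}, arXiv:2601.06532.

\bibitem[DG12]{DG12} P. D\`ebes and N. Ghazi, {\it Galois covers and the Hilbert--Grunwald property}, Ann. Inst. Fourier 62 (2012), 989--1013.

\bibitem[DH99]{DH99} P. D\`ebes and D. Haran, {\it Almost Hilbertian fields}, Acta Arith. 88 (1999), 269--287.

\bibitem[DL21]{DL21} B. Deschamps and F. Legrand, {\it \`A propos d'une version faible du probl\`eme inverse de Galois}, Acta Arith. 197 (2021); arXiv:1802.01851.

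\bibitem[FJ08]{FJ08} M. D. Fried and M. Jarden, {\it Field Arithmetic}, third edition, Springer, 2008.

\bibitem[FV92]{FV92} M. D. Fried and H. V\"olklein, {\it The embedding problem over a Hilbertian PAC-field}, Ann. of Math. 135 (1992), 469--481.

\bibitem[Har99]{Har99} D. Haran, {\it Hilbertian fields under separable algebraic extensions}, Invent. Math. 137 (1999), 113--126.

\bibitem[HJL+26]{M23} X. Huang, B. Jackson, K.-H. Lee, B. Poonen, R. Pries and S. Zhang, {\it The Mathieu group $M_{23}$ is a Galois group over $\Q$}, arXiv:2608.08538.

\bibitem[HST10]{HST10} M. Harris, N. Shepherd-Barron and R. Taylor, {\it A family of Calabi--Yau varieties and potential automorphy}, Ann. of Math. 171 (2010), 779--813.

\bibitem[MB89]{MB89} L. Moret-Bailly, {\it Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 181--194.

\bibitem[Pop96]{Pop96} F. Pop, {\it Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

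\bibitem[Ser92]{Ser92} J.-P. Serre, {\it Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem[Sol26]{Sol26} {\it Solutions to some open problems in Field Arithmetic}, arXiv:2612.50337.

\bibitem[Sri19]{Sri19} P. Srinivasan, {\it A virtually ample field that is not ample}, Israel J. Math. 234 (2019), 769--776.

\end{thebibliography}

\end{document}
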